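# Spectral shapes of solid neon: the moments of all orders and what they leave undetermined

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of all the frequency moments of the displacement and density spectra of $N$ quantum Lennard-Jones atoms. At every temperature the moment of order $2n$ is $n^{24n/5}$, up to a factor exponential in $n$. At constant pressure we prove that the spectrum has a wing $\exp(-\omega^{5/12+o(1)})$. It follows that the continued fraction expansion diverges, and that the sum rules of all orders, together with detailed balance, do not determine the line shape. Bounds on the phonon widths of neon that need no termination are also given.

---

Solid neon is a standard test for theories of quantum lattice dynamics. A pair potential describes it well, but its zero-point motion is too large for classical or weakly anharmonic treatments. Path Integral Monte Carlo (PIMC) gives its static properties accurately. Its spectra are harder to obtain, because PIMC has no access to real time.

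The spectrum of a real observable $A$ is the measure

$$S=\frac1Z\sum_{m,m'}e^{-\beta E_m}\,|\langle\psi_{m'},A\psi_m\rangle|^2\,\delta_{E_{m'}-E_m}. \tag{1}$$

It obeys detailed balance, $S(-d\omega)=e^{-\beta\omega}S(d\omega)$, and its moments $M_n=\int\omega^n\,dS$ are static averages. The symmetrized spectrum $S_{\rm S}=\frac12(1+e^{-\beta\omega})S$ has the same even moments. These fix the coefficients of Mori's formal expansion [2],

$$\frac1{M_0}\int\frac{dS_{\rm S}(\omega)}{z-i\omega}\sim\cfrac{1}{z+\cfrac{\delta_1}{z+\cfrac{\delta_2}{z+\cdots}}}. \tag{2}$$

Pedrolli, Cuccoli, Macchi, Tognetti and Vaia [1] computed $M_0$, $M_2$ and $M_4$ for neon by PIMC. They closed (2) with a Gaussian termination guided by classical dynamics, as had been done for chains [3]. Recent PIMC work on rare gas solids fits a Lorentzian line to imaginary-time data [4], and such data also give certified bounds on smeared spectra [5].

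The moment method rests on the expectation that the termination matters less and less as moments are added. This is true only if the moment problem is determinate [6]. For lattice spins at infinite temperature, determinacy follows from the bound $M_{2n}\le(Cn)^{2n}$ [7]. Elsewhere it is usually assumed [8]. There are reasons to doubt it for a repulsive core. Stretched exponential wings have been derived for classical gases [9], and Landau's estimate of semiclassical matrix elements [10] suggests the exponent $\frac12-\frac1{12}=\frac5{12}$ for an isolated quantum pair. We know of no proof of such a wing, or of indeterminacy, for a quantum many-body system of this kind. This paper proves both.

We consider $N\ge2$ atoms in a periodic cube of side $\ell$, in units with $\hbar=2m=\sigma=1$:

$$H=-\Delta+U,\qquad U(X)=\sum_{i<j}\sum_{{\bf n}\in\mathbb Z^3}V(|x_i-x_j+\ell{\bf n}|)+W(X/\ell),\qquad V(r)=4\epsilon\,(r^{-12}-r^{-6}).$$

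The operator is defined by its quadratic form. Here $W$ is any real trigonometric polynomial of period 1. It may vanish, or it may tie the atoms to lattice sites.

The observable is $A=\sum_i a_i(x_i/\ell)$, where the $a_i$ are real trigonometric polynomials, not all constant. The spectrum of a complex observable is the sum of the spectra of its real and imaginary parts. We therefore cover the density fluctuation measured by neutrons. We also cover the phonon coordinates, with each displacement $u/\ell$ written in the periodic form $\sin(2\pi u/\ell)/2\pi$. The atoms are distinguishable, but the proofs also apply to bosons when $A$ and $W$ are symmetric.

Let $S_\ell$ be the sum in (1) without the factor $1/Z$. At fixed volume, $S=S_\ell/Z$. At fixed pressure $p>0$, however small,

$$S=\frac1{Z_p}\int_0^\infty 3\ell^2e^{-\beta p\ell^3}S_\ell\,d\ell, \tag{3}$$

where $Z_p$ is the isobaric partition function. Throughout, $0<\beta<\infty$. The positive constants $c,C$ may change from line to line. They depend on the system, but not on $n$ or $\omega$.

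**Theorem 1.** *At fixed volume and at fixed pressure, for all $n\ge1$,*

$$(c\,n^{12/5})^{2n}\le M_{2n}\le(C\,n^{12/5})^{2n}.$$

**Theorem 2.** *Let $I_\omega=[\omega-\omega^{11/24},\,\omega+\omega^{11/24}]$. At fixed pressure, for all large $\omega$,*

$$\exp(-C\omega^{5/12}\ln\omega)\le S(I_\omega)\le\exp(-c\,\omega^{5/12}).$$

**Theorem 3.** *At fixed pressure the following hold.*

*(a) For every $\Omega>0$ there is $\eta>0$ with this property. Let $\Delta S$ be any real measure on $[-\Omega,\Omega]$ of total variation at most $\eta$. Then there is an even function $h$, with $|h|\le\frac12$ and $h=0$ on $[-\Omega,\Omega]$, such that $S+\Delta S+hS$ has the same moments as $S$, even and odd, to all orders.*

*(b) For every real $z>0$, the distance between consecutive convergents of (2) decreases to a strictly positive limit.*

*(c) $(\delta_1\cdots\delta_n)^{1/n}=n^{24/5+o(1)}$.*

If $\Delta S$ obeys detailed balance and $S+\Delta S\ge0$, the new spectrum in (a) is positive and obeys detailed balance. A fixed fraction of the phonon line can thus be given any shape without changing any sum rule. Large moments alone would not imply this, because a sufficiently sparse spectrum can be determinate. That is why Theorem 2 is needed.

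*Proof of the upper bound in Theorem 1.* The constants in this proof do not depend on $\ell$. Let $d(X)$ be the smaller of 1 and the least distance between two atoms. Then $d\le\ell$ and $|\nabla d|\le\sqrt2$. Summing over images gives $U\ge c_0d^{-12}-C_0$. On the complex ball of radius $d/20$ about $X$, both $U$ and $A$ are holomorphic, with $|U|\le Cd^{-12}$ and $|A|\le C$.

Let $\psi$ be a real normalized eigenfunction of energy $E$, and put $\lambda=E+C_0+1\ge1$. For bounded Lipschitz $\varphi$, Agmon's identity [11] reads

$$\int|\nabla(e^\varphi\psi)|^2+(U-E-|\nabla\varphi|^2)\,e^{2\varphi}\psi^2=0. \tag{4}$$

Take $\varphi=\min(\kappa d^{-5},R)$ with $100\kappa^2=c_0$. Then

$$\int e^{2\varphi}\psi^2\le\int\left(\lambda-\tfrac12c_0d^{-12}\right)e^{2\varphi}\psi^2.$$

The last integrand is positive only where $d^{-5}\le C\lambda^{5/12}$. Letting $R\to\infty$ gives

$$\|e^{\kappa d^{-5}}\psi\|\le\exp(C\lambda^{5/12}). \tag{5}$$

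We now use interior analyticity [12] in the following form. Let $\sum a_j\partial_j^2u=0$ in the real unit ball, where the $a_j$ are holomorphic and satisfy $|a_j-1|\le\frac12$ in the complex unit ball. Then $u$ extends holomorphically to a complex ball of radius $c$, where $|u|\le C\|u\|_{L^2}$. These constants depend only on the dimension.

Choose $\Lambda=C(d^{-6}+\lambda^{1/2})$ so that $|U-E|\le\Lambda^2/2$ on the complex ball about $X$. Following the usual device of adding variables, put $u=\psi\,e^{\Lambda(y_1+iy_2)}$. It solves

$$\left[\Delta+\partial_{y_1}^2+\left(1+\frac{U-E}{\Lambda^2}\right)\partial_{y_2}^2\right]u=0.$$

Apply the cited result to a ball of radius $\rho=c_1d$. On the complex ball of radius $c\rho$ it gives

$$|\psi|\le C\rho^{-3N/2}e^{\Lambda\rho}\|\psi\|_{L^2(B(X,\rho))}.$$

If $c_1$ is small, the gain from (5) exceeds the loss $e^{\Lambda\rho}$, and $|\psi|\le\exp(-cd^{-5}+C\lambda^{1/2})$ there. Cauchy's inequalities on $n$ nested balls then yield

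$$|(H-E)^nA\psi|\le\left[C(n^2d^{-2}+d^{-12}+\lambda)\right]^ne^{-cd^{-5}+C\lambda^{1/2}}\le\left[C(n^{12/5}+\lambda)\right]^ne^{C\lambda^{1/2}}.$$

These functions and their derivatives vanish at collisions faster than any power of $d$, so they lie in the domain of $H$. Therefore

$$\int\omega^{2n}dS_\ell=\sum_me^{-\beta E_m}\|(H-E_m)^nA\psi_m\|^2\le(Cn^{12/5})^{2n}\,\ell^{3N}\,{\rm Tr}\,e^{-\beta H/2}.$$

By comparison with free particles, the trace is at most $C(1+\ell)^{3N}$. The bound can thus be integrated in (3). ∎

*Proof of the lower bound in Theorem 1.* Fix $\ell$, and let $\psi$ be the ground state, which is positive away from collisions. We shall prove that, for large $n$,

$$\|(H-E_0)^nA\psi\|\ge(cn^{12/5})^n. \tag{6}$$

Since $A\psi$ is not a multiple of $\psi$, (6) then holds for all $n\ge1$ with some $c=c(\ell)>0$. This settles the case of fixed volume. It also settles (3), because $c(\ell)$ is bounded below on some set of positive measure.

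*Step 1: the equation near a collision.* Relabel the atoms so that $a_1$ is not constant. Write $(x_1-x_2)/\sqrt2=r\theta$ with $|\theta|=1$. Let $Y$ be the remaining orthonormal coordinates, and put $y=(\theta,Y)$. Then

$$A=A_0(Y)+r^kA_k(y)+O(r^{k+1}),\qquad A_k\not\equiv0.$$

Here $k=1$ if $\nabla a_1\not\equiv\nabla a_2$. Otherwise $k=2$, since the Hessian of a nonconstant periodic function cannot vanish identically.

Choose $y_0=(\theta_0,Y_0)$ so that $A_k(y_0)\ne0$ and no other pair coincides at $r=0$, $Y=Y_0$. Near that point,

$$H-E_0=-\Delta+a^2r^{-12}-br^{-6}+w,$$

with $a>0$ and $w$ analytic. Factor out the two-body form [13],

$$\psi=\Psi g,\qquad\Psi=r^2\exp\left(-\frac a{5r^5}-\frac{br}{2a}\right).$$

With $\mathcal D=r\partial_r$, direct calculation gives

$$K:=\Psi^{-1}(H-E_0)\Psi=-2ar^{-7}\mathcal D+r^{-2}P, \tag{7}$$

$$P=-\mathcal D^2-(5-br/a)\mathcal D-\Delta_\theta-r^2\Delta_Y+q,\qquad q=-6+\frac{3br}a+r^2\left(w-\frac{b^2}{4a^2}\right).$$

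Thus $Kg=0$, and the coefficients of $P$ are holomorphic at $r=0$.

*Step 2: bounds at real points.* We work in $\mathcal O=\{0<r<r_1,\ |Y-Y_0|<\rho\}$, fixing first $\rho$ and then $r_1$ small.

Let $\phi(Y)>0$ be the first Dirichlet eigenfunction of the ball $|Y-Y_0|<\rho$. Since $q=-6+O(r)$, we have $K\phi<0$. Also $U>E_0$ in $\mathcal O$. The maximum principle, applied to $c\Psi\phi-\psi$, gives

$$g\ge c\,\phi(Y). \tag{8}$$

Next take a smooth $\chi(Y)$ with values in $[0,1]$, equal to 1 for $|Y-Y_0|\le2\rho$ and to 0 for $|Y-Y_0|\ge3\rho$. It satisfies $|\nabla\chi|^2\le C(1-\chi)$. For $\varphi=\chi a/(5r^5)+\frac12\ln r$ and small $r$,

$$U-E_0-|\nabla\varphi|^2\ge a^2(1-\chi^2)r^{-12}-C(1-\chi)r^{-10}+\chi ar^{-7}-Cr^{-6}\ge\tfrac12ar^{-7}.$$

Use this $\varphi$ in (4), truncated from above and localized by a cutoff that varies only where $\chi=0$ or $r\ge r_1$. The rapid decay of $\psi$ justifies the identity, and the cutoff terms are bounded independently of the truncation. In $\mathcal O$ we have $e^\varphi\psi=r^{5/2}e^{-br/2a}g$. We conclude that

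$$\|g\|_*^2:=\int_{\mathcal O}\left(|g|^2+r^5|r\nabla g|^2\right)dr\,d\theta\,dY<\infty. \tag{9}$$

*Step 3: continuation to a sector.* Let $\mathcal H$ be the completion of $C_c^\infty(\mathcal O)$ in the norm (9), and put $L=r^7K=-2a\mathcal D+r^5P$. For test functions,

$${\rm Re}\int\bar u\,(-2a\mathcal Du)\,dr=a\int|u|^2dr.$$

For small $r_1$ it follows that

$${\rm Re}\int\bar u\,Lu\;dr\,d\theta\,dY\ge c\|u\|_*^2.$$

A cutoff at $r\sim t$, with $t\to0$, extends this inequality to every $u\in\mathcal H$ with $Lu\in\mathcal H'$. Solving by the Lax–Milgram lemma on $r>t$ and taking a weak limit, we obtain a bounded inverse $L^{-1}:\mathcal H'\to\mathcal H$.

We now use the parameter trick [14]. Let $\zeta=\zeta_1(r)\zeta_2(Y)$ be smooth, equal to 1 near $(0,Y_0)$, and zero near $r=r_1$ and near $|Y-Y_0|=\rho$. Put

$$\Theta_z(r,\theta,Y)=(e^{\zeta z_0}r,\ e^{\zeta z_1}\theta,\ Y+\zeta z_2),$$

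where $z_0$ is a scalar, $z_1$ an antisymmetric matrix and $z_2$ a vector. For small real $z$ this is a diffeomorphism of $\mathcal O$. Let $L_z$ be the pullback of $L$.

For small $r$, the map $\Theta_z$ commutes with dilations of $r$, so it leaves the singular term $-2a\mathcal D$ unchanged. Hence $B_z=L_z-L$ is $r^5$ times a second-order operator in $\mathcal D$, $\nabla_\theta$ and $r\nabla_Y$. Its coefficients are holomorphic in $z$ and are $O(|z|)$, as are their derivatives along these fields. Thus $B_z:\mathcal H\to\mathcal H'$ is holomorphic with norm $O(|z|)$, and $B_zg\in\mathcal H'$ by (9).

For real $z$, the function $u_z=g\circ\Theta_z-g$ lies in $\mathcal H$ and solves $L_zu_z=-B_zg$. Therefore

$$u_z=-(1+L^{-1}B_z)^{-1}L^{-1}B_zg,$$

which extends holomorphically to small complex $z$.

Write $g\circ\Theta_z=\sum z^\mu g_\mu$. For small $t>0$ the majorant $\sum t^{|\mu|}|g_\mu|$ is in $L^2(dr\,d\theta\,dY)$. Every cell of small fixed size in $(\ln r,y)$ therefore contains a point $\xi$ where the majorant is $O(r^{-1/2})$. Where $\zeta=1$, the map $z\mapsto\Theta_z\xi$ is an analytic submersion in these variables, uniformly in $r$. Hence $g$ is holomorphic and $O(|r|^{-1/2})$ for $0<|r|<c$, $|\arg r|<c$, and $y$ in a complex neighbourhood of $y_0$.

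*Step 4: expansion at the collision.* By (7), $2a\,\partial_rg=r^4Pg$. Cauchy's inequalities in $(\ln r,y)$ make the right side $O(|r|^{7/2})$ in a smaller domain. So $g$ is bounded there and has a holomorphic limit $g_0(y)$ as $r\to0$. By (8), $g_0(y_0)>0$. Moreover,

$$g=g_0+Jg,\qquad(Ju)(r)=\frac1{2a}\int_0^rs^4(Pu)(s)\,ds.$$

Iterating gives $g=\tilde g+J^ng$, where $\tilde g=\sum_{j<n}J^jg_0$.

To estimate $J^j$, use $j$ nested domains spaced by $c/j$ in $(\ln r,y)$. Each application of $P$ costs $Cj^2$, and the integrations give $|r|^{5j}/(5^jj!)$. Thus

$$|J^jg|,\ |J^jg_0|\le(Cj|r|^5)^j\qquad(j\ge1). \tag{10}$$

The first bound holds in a fixed sector. The second holds in a full disc about $r=0$, where $J^jg_0$ is holomorphic. In particular, $\tilde g=g_0+O(r^5)$ is holomorphic, and bounded uniformly in $n$, for $|r|\le r_n:=c_2n^{-1/5}$ with $c_2$ small.

*Step 5: the most singular term.* Put $f_n(r)=r^{7n-k}K^n(A\tilde g)(r,y_0)$. By (7), $K$ maps $r^jv(y)$ to $-2aj\,r^{j-7}v+O(r^{j-2})$. The term $A_0g_0$ therefore gives only $O(r^{-2})$ at the first application. It follows that $f_n$ is holomorphic for $|r|<r_n$, with

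$$f_n(0)=(-2a)^n(A_kg_0)(y_0)\prod_{j=0}^{n-1}(k-7j),\qquad|f_n(0)|\ge(cn)^n.$$

On $n$ nested domains with $|r|\le r_n$, each application of $K$ costs $C(n|r|^{-7}+n^2|r|^{-2})\le Cn|r|^{-7}$. Hence $|f_n|\le(Cn)^n$ for $|r|\le r_n/2$.

Let $\delta$ be small and consider the real interval $[\delta r_n/2,\delta r_n]$. Three estimates hold there, with constants independent of $\delta$.

- The Taylor polynomial of $f_n$ of degree $n$ differs from $f_n$ by at most $(C\delta n)^n$.
- By Chebyshev's extremal inequality, that polynomial reaches at least $6^{-n}|f_n(0)|$ in modulus.
- By (10), $|r^{7n-k}K^n(AJ^ng)|\le\delta^{-2}(C\delta^5n)^n$.

Fix $\delta$ small enough. For large $n$, some point of the interval then satisfies

$$|K^n(Ag)|\ge(cn)^nr^{k-7n}\ge(cn^{12/5})^n.$$

Cauchy's inequalities bound the gradient of $K^n(Ag)$ nearby by $(Cn^{12/5})^n$. Half of this value therefore persists on a ball of radius $C^{-n}$, where $\Psi\ge e^{-Cn}$. Since $(H-E_0)^nA\psi=\Psi K^n(Ag)$, this proves (6). ∎

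To pass from the moments to the shape of the wing, we apply complex scaling [15] to the volume integral (3).

**Lemma.** *Let $\alpha=\pi/48$. At fixed pressure, $G(\tau)=\int e^{-\tau\omega}dS$ extends to a bounded holomorphic function on $0<|\tau|<\beta/2$, $|\arg\tau|<\pi/2+\alpha$.*

*Proof.* In the coordinates $X/\ell$, the observable does not depend on $\ell$, and

$$H(\ell)=-\ell^{-2}\Delta+\ell^{-12}U_{12}-\ell^{-6}U_6+W,\qquad0\le U_6\le CU_{12}^{1/2}.$$

For $0<\tau<\beta/2$,

$$G(\tau)=\frac3{Z_p}\int_0^\infty\ell^2e^{-\beta p\ell^3}\,{\rm Tr}\left[e^{-(\beta-\tau)H(\ell)}Ae^{-\tau H(\ell)}A\right]d\ell. \tag{11}$$

Let $\ell=se^{i\vartheta}$ with $|\vartheta|\le\alpha$. Suppose that $|\arg t-2\vartheta|$ and $|\arg t-12\vartheta|$ are both at most $\pi/2-\alpha$. Since $s^{-6}U_6$ is bounded by a small multiple of $s^{-12}U_{12}$ plus a constant, the form $t\,H(\ell)+C|t|$ is sectorial uniformly in $s$. Its real part is at least $c|t|(1-s^{-2}\Delta)$. Thus $e^{-tH(\ell)}$ is holomorphic in $(t,\ell)$ [16] and has norm at most $e^{C|t|}$.

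If $|\tau|\le\beta/2$, then $t=\beta-\tau$ meets these conditions, because $|\arg t|\le\pi/6$. Put $B=tH(\ell)+C|t|$ and $\Gamma=1-s^{-2}\Delta$. The Lax–Milgram lemma gives $\|\Gamma^{1/2}B^{-1}\Gamma^{1/2}\|\le C$. Hölder's inequality for Schatten norms then gives

$$\|e^{-B}\|_1\le\|B^{-3N}\|_1\,\|B^{3N}e^{-B}\|\le C\,{\rm Tr}\,\Gamma^{-3N}\le C(1+s)^{3N}.$$

The integrand in (11) is therefore holomorphic and at most $Cs^2(1+s)^{3N}e^{-cs^3}$. We may rotate the contour to $\vartheta=\alpha$. After the rotation, $t=\tau$ meets the conditions whenever $-\pi/6<\arg\tau<\pi/2+\alpha$. The choice $\vartheta=-\alpha$ covers the conjugate sector. ∎

*Proof of Theorem 2.* For the upper bound, use $S(I_\omega)\le M_{2n}(\omega/2)^{-2n}$ and Theorem 1, with $n$ a small multiple of $\omega^{5/12}$.

For the lower bound, let $E$ be large and $n=\lceil E^{5/12}\rceil$. The region $|\omega|<E/R$ contributes at most $M_0(E/R)^{2n}$ to $M_{2n}$. The region $|\omega|>RE$ contributes at most $M_{4n}(RE)^{-2n}$. By Theorem 1, each contribution is at most $M_{2n}/4$ for a large fixed $R$. With detailed balance, this gives

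$$S([E/R,RE])\ge\tfrac14M_{2n}(RE)^{-2n}\ge\exp(-CE^{5/12}). \tag{12}$$

Put $\gamma^2=E^{11/24}$ and define

$$\Phi(\omega)=\int e^{-(\omega-\omega')^2/2\gamma^2}dS(\omega')=\frac\gamma{i\sqrt{2\pi}}\int_{-i\infty}^{i\infty}e^{\omega\tau+\gamma^2\tau^2/2}G(\tau)\,d\tau.$$

By the Lemma, the part $|\tau|\le\beta/4$ of the contour can be replaced by the two radii $\arg\tau=\pm(\pi+\alpha)/2$ and two short arcs. Let $\Phi_1$ be the contribution of the radii. It is entire, and $|\Phi_1(z)|\le C\gamma$ for $|\arg z|\le\alpha/2$.

On the rest of the contour, ${\rm Re}\,\tau\le0$ and ${\rm Re}\,\tau^2\le-c|\tau|^2$. Hence

$$\Phi(\omega)-\Phi_1(\omega)=O(\gamma e^{-c\gamma^2})\qquad(\omega>0). \tag{13}$$

By (12) and (13), $|\Phi_1(\omega_*)|\ge\exp(-CE^{5/12})$ at some $\omega_*\in[E/R,RE]$.

In the sector $|\arg z|<\alpha/2$, the segment $[E-1,E+1]$ has harmonic measure at least $c/\ln E$ as seen from $\omega_*$. Indeed, the Green function of the sector, averaged over the segment, is at most $C\ln E$ everywhere and at least $c$ at $\omega_*$. The two-constants theorem now gives a point $\omega$ of the segment where

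$$|\Phi_1(\omega)|\ge\exp(-CE^{5/12}\ln E).$$

Since $\gamma^2\gg E^{5/12}\ln E$, (13) gives the same bound for $\Phi(\omega)$. Finally, $\Phi(\omega)\le S(I_E)+M_0e^{-c\gamma^2}$, and the last term is negligible. ∎

*Proof of Theorem 3.* The argument is of the kind used in weighted polynomial approximation [17]. Fix $\Omega>0$ and $\nu$ with $\frac5{12}<\nu<\frac12$. For a polynomial $F$, put

$$\|F\|_\Omega=\int_{\omega>\Omega}|F(\omega)+e^{-\beta\omega}F(-\omega)|\,dS.$$

We first show that, with $C$ independent of $F$ and of its degree,

$$|F(z)|\le Ce^{C|z|^\nu}\|F\|_\Omega\qquad(z\in\mathbb C). \tag{14}$$

The function $v(z)={\rm Re}(-z)^\nu/\cos\pi\nu$ is harmonic off $[0,\infty)$. It equals $x^\nu$ on that half-line and is at least $|z|^\nu$ everywhere. The maximum principle therefore gives, for every polynomial $f$,

$$|f(z)|\le\mathcal N(f)\,e^{v(z)},\qquad\mathcal N(f)=\max_{x\ge0}|f(x)|e^{-x^\nu}. \tag{15}$$

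Let $F\ne0$ and $f=z^MF$, with the integer $M$ chosen below. Write $\mathcal N=\mathcal N(f)$, and let $x_*$ be a point where this maximum is attained. Applying (15) to $F(z+2x_0)$, for $x_0>0$, gives

$$|F(z)|\le(2x_0)^{-M}\mathcal N\exp\left[(2x_0)^\nu+v(z-2x_0)\right]. \tag{16}$$

Thus $|f|\le2^{-M}C(x_0)\mathcal N$ on $[0,x_0]$. If $M$ is large enough in terms of $x_0$ alone, then $x_*>x_0$.

On the disc $|z-x_*|\le x_*^{1-\nu}$ we have $v\le x_*^\nu+C$, so $|f|\le C\mathcal Ne^{x_*^\nu}$ there. The interval $I_{x_*}$ is much shorter than this radius, since $\frac{11}{24}<1-\nu$. Choose $x_0$ large, independently of $M$ and $F$. Then $I_{x_*}\subset(\Omega,\infty)$, and for $x\in I_{x_*}$ Cauchy's inequality and (15) give

$$|f(x)|\ge\tfrac12\mathcal Ne^{x_*^\nu},\qquad e^{-\beta x}|f(-x)|\le\mathcal N.$$

Now fix $M$. By Theorem 2 and $\nu>\frac5{12}$,

$$\|F\|_\Omega\ge\tfrac14(2x_*)^{-M}e^{x_*^\nu}S(I_{x_*})\,\mathcal N\ge c\,\mathcal N.$$

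Together with (16), this proves (14).

(a) Consider the linear functional

$$F(\omega)+e^{-\beta\omega}F(-\omega)\ \longmapsto\ -\int F\,d(\Delta S)$$

on real polynomials. By (14), it is well defined on a subspace of $L^1((\Omega,\infty),S)$ and has norm at most $C\eta$. By the Hahn–Banach theorem it is represented by a function $h$ with $|h|\le C\eta$. Take $\eta=1/(2C)$, and extend $h$ evenly, with $h=0$ on $[-\Omega,\Omega]$. Detailed balance gives $\int Fh\,dS=-\int F\,d(\Delta S)$ for every polynomial $F$, as required.

(b) Let $\Pi_j$ be the orthonormal polynomials of $S_{\rm S}/M_0$. Since $\|F\|_\Omega\le C\|F\|_{L^2(S_{\rm S})}$, (14) implies $\sum_j|\Pi_j(iz)|^2<\infty$. For an even measure and real $z>0$, the Christoffel–Darboux identity [6] shows that the convergents of orders $n$ and $n+1$ differ by exactly

$$\Big(z\sum_{j\le n}|\Pi_j(iz)|^2\Big)^{-1}.$$

This decreases to a positive limit.

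(c) The product $M_0\delta_1\cdots\delta_n$ is the minimum of $\int|F|^2dS_{\rm S}$ over monic polynomials of degree $n$. It is therefore at most $M_{2n}$. Cauchy's inequality on $|z|=n^{1/\nu}$, combined with (14), bounds it below by $(cn^{1/\nu})^{2n}$. Letting $\nu\downarrow\frac5{12}$ and using Theorem 1 completes the proof. ∎

Although the moments do not fix the line shape, they can still bound it. The following elementary bound is independent of the theorems and applies directly to the model simulated in Ref. [1]. In physical units, the $f$-sum rule for a normalized displacement mode gives

$$\frac\hbar{2m}=\int\omega\tanh\frac{\beta\hbar\omega}2\,dS_{\rm S}\le\int|\omega|\,dS_{\rm S}.$$

The r.m.s. width $\Delta\omega$ of the positive-frequency line therefore satisfies

$$(\Delta\omega)^2\le\frac{M_2}{M_0}-\left(\frac\hbar{2mM_0}\right)^2. \tag{17}$$

In the reduced units of Ref. [1], $\hbar/2m$ equals $\hbar\omega_0/2\epsilon=0.04583$. Table I evaluates (17) from the published moments at 10 K; no new simulation is involved. Both upper bounds lie more than 25% below the estimate $\sqrt{\delta_2}/2$ given there.

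Our conclusions are the following.

i) At every temperature, the growth of the high moments is set by tunnelling into the repulsive core. The ground state alone already produces the exponent $24/5$.

ii) At constant pressure the continued fraction diverges. As the termination varies, the value of (2) at real $z>0$ sweeps the interval between two consecutive convergents. That interval does not shrink to a point, however many moments are computed. A Gaussian termination, whose coefficients grow linearly in $n$, also has the wrong behaviour at high order.

iii) The obstruction is specific to equal-time data. The measure $e^{-\beta\omega/2}S$ has exponential tails, so the derivatives of $G$ at $\beta/2$ do determine the spectrum [18].

These results hold for each finite $N$, and the constants are not uniform in $N$. Theorems 2 and 3 remain open at fixed volume. We have not estimated $\eta$, which may be very small for neon, so Theorem 3 does not say that a given fitted curve is far from the true one. It shows that a unique line shape requires more than sum rules. The bounds of Table I require no such extra input and can be compared with neutron measurements of the full one-phonon line.

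---

[1] G. Pedrolli, A. Cuccoli, A. Macchi, V. Tognetti and R. Vaia, *Spectral shapes of solid neon*, arXiv preprint (May 1998).

[2] H. Mori, Prog. Theor. Phys. **34**, 399 (1965).

[3] A. Cuccoli, V. Tognetti, A. A. Maradudin, A. R. McGurn and R. Vaia, Phys. Rev. B **48**, 7015 (1993).

[4] V. Efremkin, S. Mossa, J.-L. Barrat and M. Holzmann, arXiv:2602.16405.

[5] S. Lawrence, arXiv:2408.11766; R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509; S. Mutzel and A. Tilloy, arXiv:2606.09791.

[6] N. I. Akhiezer, *The Classical Moment Problem* (Oliver & Boyd, 1965).

[7] D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, Phys. Rev. X **9**, 041017 (2019).

[8] For example, M. Pelz, J. von Delft and A. Gleis, arXiv:2602.16351.

[9] M. Teubner, Phys. Rev. E **65**, 031204 (2002).

[10] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §51. For an application to moment growth in one-dimensional wells, see V. G. Sadhasivam, J. M. Rost and S. C. Althorpe, arXiv:2511.02800.

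[11] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[12] C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).

[13] W. M. Frank, D. J. Land and R. M. Spector, Rev. Mod. Phys. **43**, 36 (1971).

[14] S. B. Angenent, Proc. R. Soc. Edinburgh A **115**, 91 (1990).

[15] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[16] T. Kato, *Perturbation Theory for Linear Operators*, Chs. VII and IX.

[17] P. Koosis, *The Logarithmic Integral I* (Cambridge, 1988).

[18] C. Predescu, Phys. Rev. E **70**, 066705 (2004).

**TABLE I.** Solid neon at 10 K and ${\bf k}=(2\pi/a_0)(1,0,0)$. The moments (in reduced units, $\hbar\omega_0=0.289747$ meV) and the estimates $\sqrt{\delta_2}/2$ are from Ref. [1]. The last column is the upper bound (17), with the quoted errors propagated as independent.

| Mode | $10^4M_0$ | $M_2$ | $\sqrt{\delta_2}/2$ (meV) | Bound on $\hbar\Delta\omega$ (meV) |
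|---|---|---|---|---|
| Transverse | $28.28\pm0.06$ | $0.788\pm0.002$ | $1.58\pm0.1$ | $1.16\pm0.03$ |
| Longitudinal | $19.02\pm0.05$ | $1.141\pm0.004$ | $1.78\pm0.06$ | $1.27\pm0.09$ |
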